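# A short proof of descent for reduced Deligne groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacono, Lepri and Martinengo proved that the reduced Deligne groupoid commutes with totalisation for semicosimplicial dg Lie algebras without negative cohomology. We give a short direct proof. A single lifting lemma extends Maurer–Cartan elements, gauge equivalences and primitives from the boundary of a simplex to the simplex. It leaves two cases open, an edge and a triangle, and these are settled by the two equations that define the descent groupoid. We also deduce the application to morphisms of coherent sheaves.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic zero. Differential graded Lie algebras (dgLas) are $\mathbb Z$-graded, with no boundedness or finiteness assumption. The definitions are recalled in §2.

**Theorem A.** *Let $\mathfrak g$ be a semicosimplicial dgLa. For every local Artin $\mathbb K$-algebra $A$ with residue field $\mathbb K$ there is a functor*
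$$\Phi:\mathrm{Del}_{\mathrm{Tot}(\mathfrak g)}(A)\longrightarrow \mathrm{Tot}(\mathrm{Del}_{\mathfrak g}(A)),$$
*strictly natural in $A$ and $\mathfrak g$, which is*

1. *faithful if $H^{-n}(\mathfrak g_n)=0$ for all $n\ge1$;*
2. *full if $H^{1-n}(\mathfrak g_n)=0$ for all $n\ge2$;*
3. *surjective on objects if $H^{2-n}(\mathfrak g_n)=0$ for all $n\ge3$.*

*In particular, if $H^j(\mathfrak g_n)=0$ for all $n\ge0$ and $j<0$, then $\Phi$ is an equivalence of groupoid-valued functors.*

### Previous results

Hinich [H] proved descent for non-negatively graded dgLas, using Kan complexes of Maurer–Cartan forms. Fiorenza, Iacono and Martinengo [FIM] assumed only that negative cohomology vanishes, and obtained a bijection on isomorphism classes.

The equivalence of groupoids is the main theorem of Iacono, Lepri and Martinengo [ILM, §2]. They also remark that the three conditions above together suffice. Their proof:

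- identifies reduced gauge equivalences with homotopies modulo 2-homotopies;
- truncates $\mathfrak g$, using spectral sequences and the homotopy invariance of $\mathrm{Del}$;
- treats two truncations using normal forms for Maurer–Cartan elements in one and two variables;
- takes essential surjectivity and the lifting of gauge equivalences from [FIM], and a faithfulness criterion from [IM].

There is also a homotopical approach. Bandiera [B] proved that the Deligne–Getzler $\infty$-groupoid commutes with totalisation, using $L_\infty$ homotopy transfer, a formal Kuranishi theorem and Reedy model categories. To reach Theorem A from there one must still compare the $\infty$-groupoids, and their totalisations, with the reduced Deligne groupoids.

### What is new

The contribution is the proof in §§3–5. It uses none of the results or tools just listed, and it does not assume Hinich's theorem. Beyond the definitions, it needs only two textbook linear facts about polynomial forms, (F1) and (F2) below. It also shows that each of the three vanishing conditions gives one property of $\Phi$, independently of the other two.

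Several ingredients have precedents, although all are proved here.

- Lemma 1 is the induction of Goldman and Millson [GM].
- The formula for transport is Hinich's [H, §2] in the non-negatively graded case. Its independence of choices is a variant of [M, Lemma 6.5.7].
- Interpolating an irrelevant stabiliser along an interval is a device used in [FIM, ILM].
- Induction on the dimension of simplices underlies [H, B]. For Lie algebras concentrated in degree zero, see also [FMM] and the edge-transport argument of [S, Proposition 7.4].

Section 6 derives the geometric theorem of [ILM]. It is not used in the proof of Theorem A.

## 2. Definitions

Fix $A$, with maximal ideal $\mathfrak m$, and omit it from the notation.

**Deligne groupoids.** For a dgLa $L$ put
$$\mathrm{MC}(L)=\{x\in L^1\otimes\mathfrak m: dx+\tfrac12[x,x]=0\},\qquad G(L)=\exp(L^0\otimes\mathfrak m).$$
For $x\in\mathrm{MC}(L)$, the operator $d_x=d+[x,-]$ has square zero. The gauge action is
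$$e^a*x=x-\sum_{k\ge0}\frac{(\operatorname{ad}a)^k}{(k+1)!}\,d_xa .$$
The operator applied to $d_xa$ is unipotent, so $e^a*x=x$ if and only if $d_xa=0$. We write $g:x\to y$ to mean $g\in G(L)$ and $g*x=y$.

The *irrelevant stabilisers* $I(x)=\{e^{d_xu}:u\in L^{-1}\otimes\mathfrak m\}$ are subgroups satisfying $gI(x)g^{-1}=I(g*x)$. The reduced Deligne groupoid $\mathrm{Del}_L$ has object set $\mathrm{MC}(L)$. Its morphisms from $x$ to $y$ are the classes $[g]=gI(x)$ with $g:x\to y$.

**Forms.** Let
$$\Omega_n=\mathbb K[t_0,\dots,t_n,dt_0,\dots,dt_n]\big/\big(\textstyle\sum t_i-1,\ \sum dt_i\big),$$
and let $\delta_k:\Omega_n\to\Omega_{n-1}$ be restriction to the face $t_k=0$. For $n\ge1$, let $\Omega(\partial\Delta^n)$ be the algebra of families $(\omega_0,\dots,\omega_n)$ of forms on the faces that agree on intersections. This means $\delta_j\omega_{k+1}=\delta_k\omega_j$ for $j\le k$, with no condition when $n=1$.

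We use the following standard facts [FHT, §10].

**(F1)** Evaluation at a vertex, $\Omega_n\to\mathbb K$, is surjective with acyclic kernel.

**(F2)** Restriction $\Omega_n\to\Omega(\partial\Delta^n)$ is surjective. Its kernel has cohomology $H^*(\Delta^n,\partial\Delta^n;\mathbb K)$, that is, $\mathbb K$ in degree $n$ and zero elsewhere.

Put $L(\Delta^n)=\Omega_n\otimes L$ and $L(\partial\Delta^n)=\Omega(\partial\Delta^n)\otimes L$. We regard elements of $L$ as constant forms, and write $w(i)$ for the value of $w$ at the vertex $t_i=1$. By the Künneth formula we have two surjections of dgLas:
$$L(\Delta^n)\to L,\quad w\mapsto w(0),\qquad\text{with acyclic kernel};\tag{1}$$
$$L(\Delta^n)\to L(\partial\Delta^n),\qquad\text{with kernel $K$ such that } H^q(K)\cong H^{q-n}(L).\tag{2}$$

**Totalisations.** A semicosimplicial dgLa $\mathfrak g$ consists of dgLas $\mathfrak g_n$ for $n\ge0$ and morphisms $\partial_0,\dots,\partial_n:\mathfrak g_{n-1}\to\mathfrak g_n$, with $\partial_{k+1}\partial_j=\partial_j\partial_k$ for $j\le k$. The Thom–Whitney dgLa $\mathrm{Tot}(\mathfrak g)$ consists, in each degree, of the sequences $w_n\in\mathfrak g_n(\Delta^n)$ such that
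$$w_n|_{\partial\Delta^n}=\beta w_{n-1},\qquad\text{where }\ \beta w_{n-1}:=(\partial_0w_{n-1},\dots,\partial_nw_{n-1}).\tag{3}$$
For $n=1$ this says $w_1(1)=\partial_0w_0$ and $w_1(0)=\partial_1w_0$.

The operations are componentwise and $\mathfrak m$ is finite-dimensional. Hence Maurer–Cartan elements and gauge transformations of $\mathrm{Tot}(\mathfrak g)$ are sequences of such elements satisfying (3).

If $w_0,\dots,w_{n-1}$ satisfy (3), then $\beta w_{n-1}$ does lie in $\mathfrak g_n(\partial\Delta^n)$. Indeed, for $n\ge2$ and $j\le k$,
$$\delta_j\partial_{k+1}w_{n-1}=\partial_{k+1}\partial_jw_{n-2}=\partial_j\partial_kw_{n-2}=\delta_k\partial_jw_{n-1}.$$
So such sequences can be built recursively, by extending $\beta w_{n-1}$ over $\Delta^n$ at step $n$.

The *descent groupoid* $\mathrm{Tot}(\mathrm{Del}_{\mathfrak g})$ has as objects the pairs $(l,m)$, where $l\in\mathrm{MC}(\mathfrak g_0)$ and $m$ is a morphism from $\partial_0l$ to $\partial_1l$ in $\mathrm{Del}_{\mathfrak g_1}$ such that
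$$\partial_2m\circ\partial_0m=\partial_1m.\tag{4}$$
A morphism $(l,m)\to(l',m')$ is a morphism $f$ from $l$ to $l'$ in $\mathrm{Del}_{\mathfrak g_0}$ such that
$$\partial_1f\circ m=m'\circ\partial_0f.\tag{5}$$

## 3. The lifting lemma

**Lemma 1.** *Let $\pi:L\to M$ be a surjection of dgLas with kernel $K$.*

*(a) If $H^2(K)=0$, every $\bar x\in\mathrm{MC}(M)$ lifts to some $x\in\mathrm{MC}(L)$.*

*(b) If $H^1(K)=0$ and $x,y\in\mathrm{MC}(L)$, every $\bar g:\pi x\to\pi y$ lifts to some $g:x\to y$.*

*(c) Suppose $H^0(K)=0$. Let $x\in\mathrm{MC}(L)$ and $a\in L^0\otimes\mathfrak m$ satisfy $d_xa=0$. Then every $\bar u\in M^{-1}\otimes\mathfrak m$ with $d_{\pi x}\bar u=\pi a$ lifts to some $u\in L^{-1}\otimes\mathfrak m$ with $d_xu=a$.*

*Proof.* Choose an arbitrary lift $x$, $g$ or $u$, respectively. Define its error $\varepsilon\in K^q\otimes\mathfrak m$ and an element $v\in L^1\otimes\mathfrak m$ by the table.

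| case | $q$ | error $\varepsilon$ | $v$ | corrected lift |
|---|---|---|---|---|
| (a) | $2$ | $dx+\frac12[x,x]$ | $x$ | $x-\eta$ |
| (b) | $1$ | $g*x-y$ | $\frac12(g*x+y)$ | $e^\eta g$ |
| (c) | $0$ | $d_xu-a$ | $x$ | $u-\eta$ |

In each case $d\varepsilon+[v,\varepsilon]=0$. In (a) this is the Bianchi identity. In (b) it is the difference of the Maurer–Cartan equations of $g*x$ and $y$. In (c) it follows from $d_x^2=0$ and $d_xa=0$.

Suppose $\varepsilon\in K^q\otimes\mathfrak m^r$ with $r\ge1$. Then $\varepsilon$ is a $d$-cocycle modulo $\mathfrak m^{r+1}$. Since $H^q(K)=0$, there is $\eta\in K^{q-1}\otimes\mathfrak m^r$ with $\varepsilon\equiv d\eta \pmod{\mathfrak m^{r+1}}$. The last column gives a new lift, whose error is congruent to $\varepsilon-d\eta$ modulo $\mathfrak m^{r+1}$ and hence lies in $K^q\otimes\mathfrak m^{r+1}$. As $\mathfrak m$ is nilpotent, the error vanishes after finitely many corrections. ∎

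## 4. Transport, edges and triangles

In this section $L$ is any dgLa. Let $x\in\mathrm{MC}(L(\Delta^n))$. By Lemma 1(b), applied to (1) with $\bar g=1$, there is a gauge transformation from the constant $x(0)$ to $x$. Choose any constant $c\in\mathrm{MC}(L)$ and any $p:c\to x$, and define the *transport*
$$\tau_{ij}(x)=[\,p(i)\,p(j)^{-1}],$$
a morphism from $x(j)$ to $x(i)$ in $\mathrm{Del}_L$.

**Lemma 2.** *Transport does not depend on $(c,p)$. It commutes with restriction to faces, with morphisms of dgLas and with change of $A$. It satisfies $\tau_{ij}\tau_{jk}=\tau_{ik}$, and for every $g:x\to y$,*
$$[g(i)]\circ\tau_{ij}(x)=\tau_{ij}(y)\circ[g(j)].\tag{6}$$

*Proof.* Let $(c',p')$ be a second choice. Multiplying $p$ on the right by a constant does not change $p(i)p(j)^{-1}$. So we may assume $p(0)=p'(0)=1$, and then $c=c'=x(0)$. Thus $p'=pe^a$ with $d_ca=0$ and $a(0)=0$. Lemma 1(c), applied to (1) with $\bar u=0$, gives $a=d_cu$. Hence $p'(i)=p(i)e^{d_c(u(i))}$, so $[p'(i)]=[p(i)]$ for every $i$.

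The other assertions follow from the formula. For the compatibilities use the restriction or the image of $p$. For (6) use $gp:c\to y$. ∎

**Lemma 3.** *(a) Let $x,y\in\mathrm{MC}(L(\Delta^1))$, and let $b_i:x(i)\to y(i)$, for $i=0,1$, satisfy*
$$[b_0]\circ\tau_{01}(x)=\tau_{01}(y)\circ[b_1].$$
*Then there is $g:x\to y$ with $g(0)=b_0$ and $g(1)=b_1$.*

*(b) Let $z\in\mathrm{MC}(L(\partial\Delta^2))$, and suppose that the transports along its three edges satisfy $\tau_{01}\tau_{12}=\tau_{02}$. Then $z$ extends to an element of $\mathrm{MC}(L(\Delta^2))$.*

*Proof.* (a) Lemma 1(b), applied to (1), gives $h:x\to y$ with $h(0)=b_0$. By (6) and the hypothesis, $[h(1)]=[b_1]$. So $b_1=h(1)e^{d_{x(1)}u}$ for some $u\in L^{-1}\otimes\mathfrak m$. Take $g=h\,e^{d_x(t_1u)}$. The second factor fixes $x$, and its values at the vertices $0$ and $1$ are the identity and $e^{d_{x(1)}u}$.

(b) Put $c=z(2)$. Choose $b_i:c\to z(i)$ with $[b_0]=\tau_{02}$, $[b_1]=\tau_{12}$ and $b_2=1$. Then $[b_i]=\tau_{ij}[b_j]$ for all $i<j$. A constant has trivial transport, so on each edge $ij$ part (a) gives $g_{ij}:c\to z|_{ij}$ with end values $b_i$ and $b_j$.

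The logarithms of the $g_{ij}$ agree at the vertices. Since (2) is surjective, the $g_{ij}$ are the restrictions of a single $g\in G(L(\Delta^2))$. Then $g*c$ extends $z$. ∎

## 5. Proof of Theorem A

**The functor.** For $x=(x_n)$ and $g=(g_n)$ define
$$\Phi(x)=(x_0,\tau_{01}(x_1)),\qquad \Phi[g]=[g_0].$$
Put $m=\tau_{01}(x_1)$, a morphism from $\partial_0x_0$ to $\partial_1x_0$. The edges $12$, $02$, $01$ of $\beta x_1$ are $\partial_0x_1$, $\partial_1x_1$, $\partial_2x_1$. Their transports are therefore
$$\tau_{12}=\partial_0m,\qquad\tau_{02}=\partial_1m,\qquad\tau_{01}=\partial_2m.\tag{7}$$
Since $x_2$ extends $\beta x_1$, Lemma 2 gives $\tau_{01}\tau_{12}=\tau_{02}$, which is (4). Equation (6) for $g_1$ is (5) for $[g_0]$. If $g\in I(x)$, then $g_0\in I(x_0)$. So $\Phi$ is a well-defined functor. It is strictly natural in $A$ and $\mathfrak g$ by Lemma 2.

In the rest of the proof, Lemma 1 is applied to $\mathfrak g_n(\Delta^n)\to\mathfrak g_n(\partial\Delta^n)$. By (2), the kernel of this map has $q$-th cohomology $H^{q-n}(\mathfrak g_n)$.

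**1. Faithfulness.** It suffices to show that $\Phi$ has trivial kernel on automorphism groups. Let $e^a:x\to x$, so that $d_xa=0$, and suppose $a_0=d_{x_0}u_0$.

Let $n\ge1$, and suppose $u_0,\dots,u_{n-1}$ satisfy (3) and $d_{x_i}u_i=a_i$. Then $\beta u_{n-1}$ solves $d_{x_n}u=a_n$ on $\partial\Delta^n$. Since $H^{-n}(\mathfrak g_n)=0$, Lemma 1(c) extends it to a solution $u_n$ on $\Delta^n$. The resulting sequence $u$ satisfies $d_xu=a$, so $e^a\in I(x)$.

**2. Fullness.** Let $[g_0]$ be a morphism from $\Phi(x)$ to $\Phi(y)$. By (5), Lemma 3(a) applies with $b_0=\partial_1g_0$ and $b_1=\partial_0g_0$. It gives $g_1:x_1\to y_1$ extending $\beta g_0$.

Inductively, for $n\ge2$, the element $\beta g_{n-1}$ carries $x_n|_{\partial\Delta^n}$ to $y_n|_{\partial\Delta^n}$. Since $H^{1-n}(\mathfrak g_n)=0$, Lemma 1(b) extends it to $g_n:x_n\to y_n$. Then $g=(g_n):x\to y$ and $\Phi[g]=[g_0]$.

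**3. Surjectivity on objects.** Given $(l,m)$, write $m=[e^\mu]$ and put
$$x_0=l,\qquad x_1=e^{t_0\mu}*\partial_0l.$$
Then $x_1$ extends $\beta x_0$, and $\tau_{01}(x_1)=m$. By (4) and (7), Lemma 3(b) extends $\beta x_1$ to a Maurer–Cartan element $x_2$.

Inductively, for $n\ge3$, Lemma 1(a) extends $\beta x_{n-1}$ to a Maurer–Cartan element $x_n$, since $H^{2-n}(\mathfrak g_n)=0$. Then $\Phi(x)=(l,m)$. ∎

## 6. Application: morphisms of coherent sheaves

Let $\alpha:\mathcal F\to\mathcal G$ be a morphism of coherent sheaves on a smooth variety $X$. Let $\mathrm{Def}_{(\mathcal F,\alpha,\mathcal G)}(A)$ be the groupoid of morphisms $\mathcal F_A\to\mathcal G_A$ lifting $\alpha$, where $\mathcal F_A$ and $\mathcal G_A$ are $A$-flat deformations of $\mathcal F$ and $\mathcal G$.

As in [ILM, §5], fix an affine open cover $\mathcal V$, bounded locally free resolutions $\mathcal E_{\mathcal F}$ and $\mathcal E_{\mathcal G}$, and a lift $\mathcal E_{\mathcal F}\to\mathcal E_{\mathcal G}$ of $\alpha$. Let $\mathcal C\subset\mathcal E=\mathcal E_{\mathcal F}\oplus\mathcal E_{\mathcal G}$ be the graph of the lift. Since $\mathcal C\cong\mathcal E_{\mathcal F}$, it resolves the graph $\gamma$ of $\alpha$. Let $\mathcal L\subset\mathcal End(\mathcal E)$ be the sheaf of dgLas of endomorphisms preserving $\mathcal C$.

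For a sheaf of dgLas $\mathcal M$, write $T(\mathcal M)$ for the totalisation of its Čech semicosimplicial dgLa on $\mathcal V$. Define $\mathfrak h$ by
$$\mathfrak h_0=T(\mathcal End\,\mathcal E_{\mathcal F})\oplus T(\mathcal End\,\mathcal E_{\mathcal G})\oplus T(\mathcal L),\qquad \mathfrak h_1=T(\mathcal End\,\mathcal E),\qquad \mathfrak h_n=0\ \ (n\ge2),$$
with $\partial_0(f,g,l)=f\oplus g$ and $\partial_1(f,g,l)=l$.

**Theorem B** ([ILM, §5]). *The pseudo-functors $\mathrm{Del}_{\mathrm{Tot}(\mathfrak h)}$ and $\mathrm{Def}_{(\mathcal F,\alpha,\mathcal G)}$ are equivalent.*

As for any controlling dgLa, it follows that $H^1(\mathrm{Tot}\,\mathfrak h)$ is the tangent space and $H^2(\mathrm{Tot}\,\mathfrak h)$ is an obstruction space.

We need the classical description of deformations of a module (compare [FIM, IM]). We prove it over a possibly noncommutative ring, so that it covers arrows of modules too.

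**Lemma 4.** *Let $R$ be an associative unital $\mathbb K$-algebra and $P\to M$ a projective resolution of an $R$-module. For $x\in\mathrm{MC}(\mathrm{End}_RP)$ put $P_x=(P\otimes A,d+x)$ and $M_x=H^0(P_x)$. Then $x\mapsto M_x$ is an equivalence from $\mathrm{Del}_{\mathrm{End}_RP}$ to the groupoid of $A$-flat deformations of $M$.*

*Proof.* The Maurer–Cartan equation says $(d+x)^2=0$. The gauge transformations $x\to y$ are the chain maps $P_x\to P_y$ congruent to $1$ modulo $\mathfrak m$. By induction on length, $P_x\otimes_AQ$ is exact in negative degrees for every finitely generated $A$-module $Q$. So $P_x$ resolves $M_x$ and $\mathrm{Tor}^A_1(M_x,Q)=0$. Hence $M_x$ is a flat deformation of $M$.

*Well defined and faithful.* The space $B=d_x(\mathrm{End}_R^{-1}P\otimes\mathfrak m)$ is closed under composition and nilpotent, so $I(x)=1+B$. This group acts trivially on $M_x$. Conversely, suppose $g:x\to x$ acts trivially on $M_x$. Then $g-1$ maps $P_x$ to $P_x\otimes_A\mathfrak m$, which resolves $M_x\otimes_A\mathfrak m\subset M_x$. This map is zero on $H^0$, hence null-homotopic, so $g-1\in B$.

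*Full.* An isomorphism of deformations $M_x\to M_y$ lifts to a chain map $f:P_x\to P_y$. Its reduction lifts $\mathrm{id}_M$, so it has the form $1+ds+sd$. Then $f-(d+y)s-s(d+x)$ is a lift congruent to $1$.

*Essentially surjective.* Given a flat deformation $M_A$, lift $P^0\to M$ to $P^0\otimes A\to M_A$. This map is onto because $\mathfrak m$ is nilpotent. By flatness of $M_A$, its kernel is a flat deformation of $\ker(P^0\to M)$. Iterating gives a resolution $P_x\to M_A$. ∎

*Proof of Theorem B.* On an affine open $\operatorname{Spec}R\subset X$, Lemma 4 applies to $\mathcal E_{\mathcal F}$, $\mathcal E_{\mathcal G}$ and $\mathcal E$.

It also applies to the arrow $\mathcal C\hookrightarrow\mathcal E$. Arrows of $R$-modules are modules over the triangular $2\times2$ matrix ring of $R$, and split injections of projective $R$-modules are projective over that ring. Degreewise $\mathcal E=\mathcal C\oplus\mathcal E_{\mathcal G}$. So on $\operatorname{Spec}R$ the arrow $\mathcal C\hookrightarrow\mathcal E$ is a projective resolution of $\iota:\gamma\hookrightarrow\mathcal F\oplus\mathcal G$, with endomorphism dgLa $\mathcal L(\operatorname{Spec}R)$.

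The cohomology of each of these four local dgLas consists of Ext groups, so it vanishes in negative degrees. Since $M_x$ is a cokernel, the equivalences of Lemma 4 commute, up to canonical isomorphism, with restriction to smaller affine opens and with change of $A$. Finite intersections of members of $\mathcal V$ are affine, $\mathrm{Del}$ commutes with products, and sheaves and their morphisms glue. Theorem A therefore gives
$$\mathrm{Del}_{\mathfrak h_0}\simeq\mathrm{Def}_{\mathcal F}\times\mathrm{Def}_{\mathcal G}\times\mathrm{Def}_{(\gamma,\iota,\mathcal F\oplus\mathcal G)},\qquad \mathrm{Del}_{\mathfrak h_1}\simeq\mathrm{Def}_{\mathcal F\oplus\mathcal G}.$$
By naturality of $\Phi$, the map $\partial_0$ corresponds to the direct sum of the first two factors, and $\partial_1$ to the target of the deformed arrow.

The Thom–Whitney complex computes Čech hypercohomology [M, Chapter 7], so
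$$H^{-1}(\mathfrak h_1)=\mathrm{Ext}_X^{-1}(\mathcal F\oplus\mathcal G,\mathcal F\oplus\mathcal G)=0.$$
Thus Theorem A applies to $\mathfrak h$. It identifies $\mathrm{Del}_{\mathrm{Tot}(\mathfrak h)}(A)$ with the groupoid of the following data: deformations $\mathcal F_A$, $\mathcal G_A$ and $\iota_A:\gamma_A\to\mathcal S_A$, together with an isomorphism of deformations $\theta:\mathcal F_A\oplus\mathcal G_A\to\mathcal S_A$.

Write $\theta^{-1}\iota_A=(\rho,\sigma)$. The map $\rho:\gamma_A\to\mathcal F_A$ reduces to an isomorphism and has flat target, so it is an isomorphism. Send the data to $\alpha_A=\sigma\rho^{-1}:\mathcal F_A\to\mathcal G_A$. A quasi-inverse sends $\alpha_A$ to its graph in $\mathcal F_A\oplus\mathcal G_A$, with $\theta=\mathrm{id}$. Both constructions commute with change of $A$. ∎
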